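\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\met}{\mathrm{met}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the continuity of core entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Tiozzo proved that core entropy is continuous in every degree $d\ge 2$, both on the space of primitive majors and on the space of postcritically finite polynomials. We give a short proof of both statements. We attach to a major $d$ monotone circle maps, and count the compositions of these maps which keep two points apart. Two elementary estimates on this count yield continuity, with an explicit modulus.
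\end{abstract}

\maketitle

\section{Introduction}

Topological entropy measures how quickly the orbits of a map become distinguishable. For a real polynomial one computes it on an invariant interval. For a postcritically finite complex polynomial $f$, the role of the interval is played by the Hubbard tree $H_f$, and W.~Thurston's \emph{core entropy} is
\[
h(f):=h_{top}(f|_{H_f}).
\]
Thurston conjectured that it depends continuously on the parameter, and Gao and Tiozzo \cite{GT} proved this in all degrees. The purpose of this paper is to give a simpler proof of their two main theorems.

The first concerns the combinatorial parameter space $\PM(d)$ of \emph{primitive majors} of degree $d$, with Thurston's metric $\md$. The core entropy $h(m)$ of a rational major $m$ is given by Thurston's algorithm. These notions are recalled in Section~\ref{S:maps}.

\begin{theorem}\label{T:majors}
For each $d\ge2$, the core entropy of rational majors extends to a continuous function $h$ on $\PM(d)$. Moreover, there is a constant $C$, depending only on $d$, such that for all $m\ne m'$
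\[
|h(m)-h(m')|\le C\Big(\log\frac1{\md(m,m')}\Big)^{-1/4}.
\]
\end{theorem}

The inequality is a by-product of our method, and we do not claim that the exponent is optimal. The second theorem concerns the space $\mathcal P_d$ of monic, centered polynomials of degree $d$, topologized by the coefficients.

\begin{theorem}\label{T:polys}
Let $d\geq 2$. If $f_k$ and $f$ are postcritically finite polynomials in $\mathcal P_d$ and $f_k\to f$, then $h(f_k)\to h(f)$.
\end{theorem}

\subsection{History}
Continuity of entropy for interval maps was studied by Milnor--Thurston \cite{MT} and Misiurewicz--Szlenk \cite{MS}. For core entropy, the quadratic case was settled by Tiozzo \cite{Ti} and by Dudko--Schleicher \cite{DS}. Primitive majors and the entropy algorithm are due to Thurston \cite{TG}, and Gao \cite{G1} proved that the algorithm returns $h(f)$ when applied to a critical marking of $f$.

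The proof in \cite{GT} follows the method of \cite{Ti}. It encodes a major by an infinite graph and reads the entropy from a zero of a spectral determinant. The graph does not vary continuously, so one has to identify its possible limits and compare their growth rates. For Theorem~\ref{T:polys}, one also proves convergence of external rays with varying angles, and describes the limits of critical markings.

Recently, Gao \cite{G2} proved the stronger result that the biaccessibility dimension is continuous on all of $\mathcal P_d$. His proof combines the growth of these graphs with laminations and a uniform realization of horseshoes in the plane; we do not recover his theorem. Kewarth \cite{Ke} determined the local H\"older exponent of the entropy on the unicritical stratum, at points of positive entropy.

\subsection{The techniques}
We replace the graph by an object which does vary continuously.
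\begin{enumerate}
\item A major cuts the disk into $d$ regions. Each region defines a monotone circle map, which multiplies angles by $d$ along the region and is locally constant elsewhere.
\item Let $N_n$ be the largest number of $n$-fold compositions of these maps which keep a given pair of points apart. The entropy is the limit of $\frac1n\log N_n$ (Lemma~\ref{L:algorithm}).
\item Along the sequence $n=k^4$, this limit is uniform over all majors (Proposition~\ref{P:uniform}).
\item A small perturbation changes $N_n$ by a factor $O(n^2)$ at most (Proposition~\ref{P:perturb}).
\end{enumerate}
Theorem~\ref{T:majors} follows at once. For Theorem~\ref{T:polys}, we show that the entropy of a polynomial is determined by which \emph{periodic} rays land together. For two given periodic rays this is stable under perturbation, and no other convergence of rays is needed.

Several ideas are borrowed. The circle maps are implicit in Thurston's description of majors \cite{TG}, and their action on postcritical pairs gives the quotient graph of \cite{GT}. The count $N_n$ is an analogue of the lap numbers of \cite{MS} and of the count of precritical leaves in \cite{DS}. Step (3) cuts paths at their visits to a finite set, as in the ``rome'' method of \cite{BGMY}; for unicritical core entropy, such a decomposition and a similar bound on the paths avoiding the finite set appear in \cite[Section~3]{Ke}. Proposition~\ref{P:exists} is a variant of the critical markings and landing criteria of \cite{BFH}, \cite{Po1}, \cite{Ze}. Passing to the limit through finitely many stable rays is also a feature of \cite{G2}. We use no result from \cite{GT}, \cite{Ti}, \cite{G1}, \cite{G2} or \cite{Ke}.

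\subsection{Structure of the paper}
Section~\ref{S:maps} introduces the circle maps and relates them to Thurston's algorithm. Section~\ref{S:cont} contains the two estimates and the proof of Theorem~\ref{T:majors}. In Section~\ref{S:poly} we prove Theorem~\ref{T:polys}, using only classical facts on postcritically finite polynomials.

\section{Circle maps induced by primitive majors}\label{S:maps}

We identify $\partial\D$ with $\T=\mathbb R/\mathbb Z$ and set $\tau(x)=dx$. We write $|x-y|$ for the distance in $\T$, $|I|$ for the length of $I\subset\T$, and $\log^+t=\log\max(1,t)$. The letter $C$ denotes constants which depend only on $d$.

\subsection{Primitive majors and splittings}
A \emph{leaf} is the convex hull in $\overline\D$ of two or more points of $\T$, its \emph{vertices}, which have the same image under $\tau$. Its boundary chords are its \emph{sides}. A \emph{primitive major} $m$ is a family of pairwise disjoint leaves $\ell$ with $\sum(\#(\ell\cap\T)-1)=d-1$. It has fewer than $2d$ vertices and fewer than $2d$ sides, and its complement in $\D$ consists of $d$ convex \emph{regions} $W_1,\dots,W_d$.

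Identifying the vertices of each leaf turns $\T$ into a graph, whose path metric pulls back to a pseudometric $\met(m)$ on $\T$. Thurston's metric is
\[
\md(m,m')=\sup_{x,y\in\T}|\met(m)(x,y)-\met(m')(x,y)|.
\]

\begin{definition}
A \emph{splitting} $g$ consists of:
\begin{enumerate}
\item a set $E\subset\T$ of at most $2d$ points;
\item a partition of $\T$ into sets $I_1,\dots,I_d$ of length $1/d$, each a union of half-open arcs $[e,e')$ with $e,e'\in E$;
\item continuous maps $g_1,\dots,g_d:\T\to\T$, such that $g_j=\tau$ on $I_j$ and $g_j$ is constant on each component of $\T\setminus I_j$.
\end{enumerate}
For two splittings we set $\delta(g,g')=\max_j\sup_x|g_j(x)-g'_j(x)|$.
\end{definition}

Each $g_j$ is monotone of degree one and $d$-Lipschitz, and its values outside $I_j$ lie in $\tau(E)$.

A primitive major $m$ induces a splitting $g^m$. Let $E$ be its set of vertices, and let $I_j$ be the union of the half-open arcs along which $W_j$ touches the circle. Each component of $\T\setminus I_j$ is cut off by a side of $m$, so its endpoints have the same image under $\tau$. Hence $g_j$ is well defined and $|I_j|$ is a positive multiple of $1/d$. As there are $d$ regions, $|I_j|=1/d$.

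\begin{lemma}\label{L:metric}
If $\md(m,m')=\epsilon<1/(4d^2)$, then the regions of $m'$ can be numbered so that $\delta(g^m,g^{m'})\le4d^2\epsilon$.
\end{lemma}

\begin{proof}
Write $g=g^m$ and $g'=g^{m'}$. The map $g_j$ is $d$-Lipschitz and constant on the vertices of each leaf of $m$, so $|g_j(x)-g_j(y)|\le d\cdot\met(m)(x,y)$. If $\overline{xy}$ is a side of $m'$, this is at most $d\epsilon$. Hence one of the two closed arcs bounded by $x,y$ meets $I_j$ in length at most $\epsilon$.

Remove one such arc for each side of $m'$. What remains of $I_j$ is not separated by $m'$, so it lies in a single set $I'_{\pi(j)}$, and
\[
|I_j\setminus I'_{\pi(j)}|\le2d\epsilon<\frac1{2d}.
\]
Thus $\pi$ is injective, and we may renumber so that $\pi(j)=j$. Now $g_j$ and $g'_j$ agree on $I_j\cap I'_j\neq\emptyset$, and their derivatives differ by $d$ on a set of length at most $4d\epsilon$ and agree elsewhere.
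\end{proof}

\subsection{The growth rate of a splitting}
Fix a splitting $g$. For a word $w=w_1\cdots w_n$ in the letters $1,\dots,d$, put $g_w=g_{w_n}\circ\dots\circ g_{w_1}$. A \emph{pair} is a point $(x,y)\in\T^2$ with $x\ne y$. We say that $w$ \emph{keeps the pair apart} if $g_w(x)\ne g_w(y)$. Let $N_n(x,y)$ be the number of such words of length $n$, and let
\[
N_n=N_n(g):=\max_{x\ne y}N_n(x,y).
\]
Clearly $N_0=1$ and $N_{n+k}\le N_nN_k$. Also $N_n\le N_{n+1}$, because $g_1$ is onto. We can therefore define the \emph{entropy} of $g$ as
\begin{equation}\label{E:def}
h(g):=\lim_{n\to\infty}\frac1n\log N_n=\inf_{n\ge1}\frac1n\log N_n\in[0,\log d].
\end{equation}

\begin{example}
Let $d=2$, and let $m$ be the diameter joining $1/4$ and $3/4$. Each of the two maps doubles angles on one half of the circle and sends the other half to $1/2$. One of them fixes $0$ and $1/2$, and the other exchanges them. So $N_n=2^n$ and $h(g^m)=\log2$, the core entropy of $z^2-2$.
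\end{example}

The \emph{itinerary} of $x$ is the sequence $j_0j_1\cdots$ with $\tau^i(x)\in I_{j_i}$, and its first $n$ letters form the \emph{$n$-itinerary}. The latter is constant on each arc $[x,x')$ between consecutive points of the finite set $E_n:=\bigcup_{0\le i<n}\tau^{-i}(E)$. We also set
\[
P_n:=\tau(E)\cup\dots\cup\tau^n(E),\qquad\text{so that }\#P_n\le2dn.
\]

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item Let $J$ be an arc, possibly a point, on which the $n$-itinerary is a constant word $u$. Then $g_u=\tau^n$ on $J$. For any other word $w$ of length $n$, the map $g_w$ is constant on $J$, with value in $P_n$.
\item If $|x-y|\le d^{-n}$, then $N_n(x,y)\le2dn+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As long as $w$ agrees with $u$, its letters act as $\tau$. The first letter which disagrees collapses the image of $J$ to a point of $\tau(E)$. Each later letter sends a point $z$ either to $\tau(z)$ or into $\tau(E)$.

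(2) For $i<n$, the map $\tau^i$ is injective on the short arc from $x$ to $y$. This arc thus contains at most $2dn$ points of $E_n$, and carries at most $2dn+1$ different $n$-itineraries. By (1) and continuity, $g_w$ is constant on it for all other words $w$.
\end{proof}

\subsection{Comparison with Thurston's algorithm}
A major $m$ is \emph{rational} if its vertices are rational. Such majors are dense, since each leaf can be rotated slightly. For rational $m$ the set $P=\bigcup_nP_n$ is finite. Consider the vector space spanned by the unordered pairs $\{x,y\}\subset P$, with the convention $\{x,x\}=0$. A leaf $\ell$ \emph{separates} $x$ and $y$ if they lie in different components of $\T\setminus\ell$. If $\ell_1,\dots,\ell_s$ are the leaves separating $x$ and $y$, listed from $x$ to $y$, one sets
\begin{equation}\label{E:thurston}
A\{x,y\}=\{\tau(x),\tau(\ell_1)\}+\{\tau(\ell_1),\tau(\ell_2)\}+\dots+\{\tau(\ell_s),\tau(y)\}.
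\end{equation}
Here $\tau(\ell)$ is the common image of the vertices of $\ell$, and for $s=0$ the sum is $\{\tau(x),\tau(y)\}$. The core entropy of $m$ is $h(m):=\log^+\rho(A)$, where $\rho$ denotes the spectral radius.

\begin{lemma}\label{L:algorithm}
For every rational major $m$ we have $h(m)=h(g^m)$.
\end{lemma}

\begin{proof}
Follow the chord from $x$ to $y$. If it misses $W_j$, then $g_j(x)=g_j(y)$. If it crosses $W_j$, then $g_j(x)$ and $g_j(y)$ are the images under $\tau$ of the leaves, or endpoints, at which it enters and exits $W_j$. So \eqref{E:thurston} can be written as
\[
A\{x,y\}=\sum_{j=1}^d\{g_j(x),g_j(y)\}.
\]
In the $\ell^1$ operator norm, it follows that $\|A^n\|=\max_{x\neq y\in P}N_n(x,y)\le N_n$.

Conversely, let $(x,y)$ be any pair. Apart from the $n$-itineraries of $x$ and $y$, every word of length $n$ has a shortest prefix $u$ which begins neither itinerary. There are at most $2d$ such prefixes of each length, and $g_u(x),g_u(y)\in P$ by Lemma~\ref{L:basic}(1). Hence $N_n\le2+2d\sum_{i<n}\|A^i\|$. The two inequalities give $h(g^m)=\log^+\rho(A)$.
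\end{proof}

\section{The continuity of the growth rate}\label{S:cont}

\subsection{Uniform convergence}
A word $w$ is a \emph{loop} at the pair $(x,y)$ if $g_w$ fixes both $x$ and $y$. Let $L_n$ be the largest number of loops of length $n$ at a single pair, and define $\lambda\ge1$ by
\[
\log\lambda:=\sup_{n\ge1}\frac1n\log^+L_n.
\]
Loops can be concatenated, so $L_n^t\le L_{nt}\le N_{nt}$ for all $t\ge1$. Hence $\log\lambda\le h(g)$.

\begin{proposition}\label{P:uniform}
For every splitting $g$ we have $h(g)=\log\lambda$. Moreover, if $k\ge1$ and $n=k^4$, then
\[
\frac1n\log N_n(g)\le h(g)+\frac Ck.
\]
\end{proposition}

\begin{proof}
We view a word of length $n$ as a string of $t=k^3$ \emph{blocks} of length $k$. Let $F=P_k\times P_k$ and $q=\#F\le4d^2k^2$. By Lemma~\ref{L:basic}(1), every block maps a given pair into $F$, with at most two exceptions: the $k$-itineraries of its two points.

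Fix a pair $p_0$. Given a word which keeps it apart, let $p_i$ be the image of $p_0$ under the first $i$ blocks. Put $b_0=0$ and define inductively, for as long as possible,
\[
a_\nu=\min\{i>b_{\nu-1}:p_i\in F\},\qquad b_\nu=\max\{i\le t:p_i=p_{a_\nu}\}.
\]
The pairs $p_{a_\nu}$ are distinct elements of $F$, so there are at most $q$ of them. The list $(a_1,b_1,a_2,b_2,\dots)$ thus takes at most $(t+1)^{2q}$ values.

Let us fix this list and choose the blocks from left to right.
\begin{itemize}
\item For block number $a_\nu$ there are at most $d^k$ choices.
\item The blocks $a_\nu+1,\dots,b_\nu$ form a loop at the pair $p_{a_\nu}$, which is already determined. Together they have at most $\lambda^{k(b_\nu-a_\nu)}$ choices.
\item Every other block ends outside $F$, so it has at most $2$ choices.
\end{itemize}
Therefore
\[
N_n\le(t+1)^{2q}\,d^{kq}\,2^t\,\lambda^n\le e^{Ck^3}\lambda^n .
\]
Together with \eqref{E:def}, this gives $\log\lambda\le h(g)\le\frac1n\log N_n\le\log\lambda+C/k$. As $k$ is arbitrary, both claims follow.
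\end{proof}

\subsection{The comparison of nearby splittings}

\begin{proposition}\label{P:perturb}
If $n\ge1$ and $\delta(g,g')\le\frac12d^{-2n}$, then $N_n(g')\le4d^2n^2N_n(g)$.
\end{proposition}

\begin{proof}
All the maps $g_j$ are $d$-Lipschitz. Hence, for each word $u$ of length at most $n$ and each $x$,
\begin{equation}\label{E:close}
|g_u(x)-g'_u(x)|\le(1+d+\dots+d^{n-1})\,\delta(g,g')\le\tfrac12d^{-n}.
\end{equation}
Fix a pair $(x,y)$, and consider the words of length $n$ which keep it apart under $g'$. At most $N_n(g)$ of them also keep it apart under $g$. Each of the others can be written as $uv$, where $u$ is the shortest prefix with $g_u(x)=g_u(y)$.

The word $u$ without its last letter keeps $(x,y)$ apart under $g$. So there are at most $d\sum_{i<n}N_i(g)\le dnN_n(g)$ choices for $u$. By \eqref{E:close} we have $|g'_u(x)-g'_u(y)|\le d^{-n}$, so Lemma~\ref{L:basic}(2), applied to $g'$, leaves at most $2dn+1$ choices for $v$. In total there are at most $(1+dn(2dn+1))N_n(g)$ words.
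\end{proof}

\begin{theorem}\label{T:split}
If $k\ge1$ and $\delta(g,g')\le\frac12d^{-2k^4}$, then $|h(g)-h(g')|\le C/k$.
\end{theorem}

\begin{proof}
Let $n=k^4$. By \eqref{E:def} and Propositions \ref{P:perturb} and \ref{P:uniform},
\[
h(g')\le\frac{\log N_n(g')}n\le\frac{\log N_n(g)}n+\frac{\log(4d^2n^2)}n\le h(g)+\frac Ck.
\]
The same holds with $g$ and $g'$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:majors}]
The function $m\mapsto h(g^m)$ does not depend on the numbering of the regions, and it extends the core entropy by Lemma~\ref{L:algorithm}. If $\epsilon=\md(m,m')$ is small, apply Lemma~\ref{L:metric}, and then Theorem~\ref{T:split} with the largest $k$ such that $4d^2\epsilon\le\frac12d^{-2k^4}$. This gives the stated inequality. For the remaining values of $\epsilon\le1/2$, it follows from $0\le h\le\log d$ after enlarging $C$.
\end{proof}

\section{Continuity for postcritically finite polynomials}\label{S:poly}

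We now prove Theorem~\ref{T:polys}. Splittings and polynomials both define equivalence relations on the periodic angles, and we first show that these relations determine the entropy. We then match each polynomial with a splitting, in a way that is preserved under limits.

\subsection{Background on polynomials}
Let $f\in\mathcal P_d$ be postcritically finite, with filled Julia set $K_f$, Julia set $J_f$ and external rays $R_f(\theta)$. We use the following classical facts. For (D1) and (D2) see \cite{DH}, \cite{Mi}, \cite{Po2}; for (D3) see \cite[Appendix~B]{GM}.

\begin{enumerate}
\item[(D1)] Every ray lands, and every point of $J_f$ is a landing point. A ray is periodic if and only if its landing point is. Periodic points in $J_f$ are repelling, and all others are superattracting and postcritical.

The bounded Fatou components $U$ are Jordan domains, and the closures of two of them share at most one point. There are homeomorphisms $\phi_U:\overline\D\to\overline U$ in which $f:\overline U\to f(\overline U)$ takes the form $\zeta\mapsto\zeta^{d_U}$. Critical and postcritical points in $U$ can only lie at the \emph{center} $\phi_U(0)$. We call $\phi_U([0,1]e^{2\pi it})$ the \emph{internal ray} of angle $t$.

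\item[(D2)] Any two points $z,z'\in K_f$ are joined by a unique \emph{regulated} arc $[z,z']\subset K_f$: one whose intersection with each $\overline U$ is connected and contained in two internal rays. If a point of $J_f$ is interior to a regulated arc, at least two rays land there.

If $X\subset K_f$ is finite, forward invariant and contains the postcritical set, then the union of the regulated arcs between points of $X$ is a finite tree, which $f$ maps into itself. When $X$ is the postcritical set, this tree is $H_f$.

\item[(D3)] Suppose that a periodic ray $R_f(a)$ lands at the repelling point $z$. Then for all $f'\in\mathcal P_d$ near $f$, the ray $R_{f'}(a)$ lands at the holomorphic continuation of the periodic point $z$.
\end{enumerate}

We also need two simple remarks. First, a locally injective map from an arc to a tree is injective. Second:
\begin{enumerate}
\item[$(\star)$] If $f^n$ maps a non-degenerate arc homeomorphically onto itself and fixes its endpoints, then the arc contains a superattracting periodic point.
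\end{enumerate}
Indeed, $f^n$ has finitely many fixed points. The orbits between two consecutive ones converge monotonically to one of the two, which thus cannot be repelling.

\subsection{Counting periodic angles}
Let $a,b$ be periodic angles. We write $a\sim_gb$ if they have the same itinerary for the splitting $g$, and $a\sim_fb$ if $R_f(a)$ and $R_f(b)$ land at the same point. In both cases $\tau$ permutes the equivalence classes. Let $B_n(g)$, respectively $B_n(f)$, be the number of classes which have at least two elements and are mapped to themselves by $\tau^n$.

Explicitly, $B_n(g)$ counts the words $w$ of length $n$ such that $www\cdots$ is the itinerary of at least two periodic angles. Likewise, $B_n(f)$ counts the fixed points of $f^n$ at which at least two rays land.

\begin{lemma}\label{L:per-g}
For every splitting, $h(g)=\limsup_n\frac1n\log^+B_n(g)$.
\end{lemma}

\begin{proof}
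Let $w$ have length $n$, and let $a\ne b$ have itinerary $www\cdots$ and be periodic. Since $\tau$ multiplies distances below $1/(2d)$ by $d$, some iterates $a'=\tau^i(a)$ and $b'=\tau^i(b)$ are at distance at least $1/(2d)$. So there are multiples $x,y$ of $1/(3d)$ such that $a'$ and $b'$ lie in different components of $\T\setminus\{x,y\}$.

The $n$-itinerary $w'$ of $a'$ and $b'$ is a cyclic shift of $w$, and $g_{w'}=\tau^n$ just to the right of $a'$ and of $b'$. Thus $g_{w'}$ is non-constant on both components. Being monotone of degree one, it keeps $(x,y)$ apart. This shows that $B_n(g)\le n(3d)^2N_n$.

Conversely, consider the loops $w$ of length $n$ at a pair $(x,y)$. By Lemma~\ref{L:basic}(1), for all but two of them $g_w$ is constant just to the left of $x$ and just to the left of $y$. Such a $g_w$ maps the circular arc $[x,y]$ monotonically onto itself, and $g_w(t)>t$ for $t<y$ close to $y$.

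Let $a$ be the last fixed point of $g_w$ in $[x,y)$. Then $g_w(t)>t$ on $(a,y)$, so $g_w$ is not constant on any arc $[a,a+\eta)$. By Lemma~\ref{L:basic}(1), $w$ is the $n$-itinerary of $a$, and $\tau^n(a)=g_w(a)=a$. The same argument gives a second such angle in $[y,x)$. Hence $B_n(g)\ge L_n-2$, and so $B_{nt}(g)\ge L_n^t-2$ for all $t\ge1$. Since $h(g)=\log\lambda$ by Proposition~\ref{P:uniform}, the lemma follows.
\end{proof}

The corresponding statement for polynomials is a standard consequence of the Markov property. We include the proof.

\begin{lemma}\label{L:per-f}
For postcritically finite $f$, $h(f)=\limsup_n\frac1n\log^+B_n(f)$.
\end{lemma}

\begin{proof}
Let $V$ be the set of points of $H=H_f$ which are critical, postcritical or branch points. Then $f(V)\subset V$, and $V$ divides $H$ into edges, each of which is mapped homeomorphically onto a union of edges. If $M$ is the transition matrix, the usual formula for Markov maps \cite{ALM} gives
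\[
h(f)=\log^+\rho(M)=\limsup_n\frac1n\log^+\tr M^n.
\]
It is therefore enough to show that $B_n(f)-\tr M^n$ is bounded.

We first check that a periodic point $z$ at which two rays land belongs to $H$. Otherwise its whole cycle misses $H$. The $i$-th images of the two rays, together with $f^i(z)$, then bound a closed sector $D_i$ disjoint from $H$. Since $D_{i+1}$ contains no critical value, it has a homeomorphic lift through $f^i(z)$. This lift misses $H$, so it equals $D_i$. The angular size of $D_i$ is thus multiplied by $d$ at each step, which is impossible.

Conversely, every periodic point of $H\setminus V$ lies in $J_f$ and receives two rays, by (D1) and (D2). So $B_n(f)$ differs by at most $\#V$ from the number of fixed points of $f^n$ in $H\setminus V$.

Now cut $H$ into arcs at the points of $f^{-n}(V)$. The trace of $M^n$ counts those arcs which $f^n$ maps onto the edge containing them. Each of these arcs contains a fixed point of $f^n$, and by $(\star)$ it contains at most one outside $V$. Each fixed point outside $V$ lies in exactly one of them. Since only boundedly many of the arcs meet $V$, the claim follows.
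\end{proof}

\subsection{Adapted splittings}

\begin{definition}
A splitting $g$ is \emph{adapted} to $f$ if
\[
a\sim_fb\iff a\sim_gb
\]
for all periodic angles $a,b$ whose orbits avoid $E$.
\end{definition}

\begin{lemma}\label{L:adapted}
If $g$ is adapted to $f$, then $h(g)=h(f)$.
\end{lemma}

\begin{proof}
The periodic angles whose orbits meet $E$ form a finite set $Y$. A class of one relation which avoids $Y$ equals $Q\setminus Y$ for a unique class $Q$ of the other, and if it is invariant under $\tau^n$ then so is $Q$. Hence $|B_n(f)-B_n(g)|\le\#Y$, and we conclude by Lemmas \ref{L:per-g} and \ref{L:per-f}.
\end{proof}

\begin{lemma}\label{L:compact}
Every sequence of splittings $(g^k)$ has a subsequence which converges to a splitting $g$ in the following sense.
\begin{enumerate}
\item $\delta(g^k,g)\to0$.
\item If the orbit of a periodic angle $a$ avoids $E$, then for all large $k$ it avoids $E^k$, and $a$ has the same itinerary for $g^k$ and for $g$.
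\end{enumerate}
\end{lemma}

\begin{proof}
Label each arc between consecutive points of $E^k$ by the index $j$ of the set $I_j^k$ containing it. Pass to a subsequence along which the cyclic list of labels is constant, the endpoints of the arcs converge, and the $d$-Lipschitz maps $g_j^k$ converge uniformly. Let $E$ be the set of limits of the endpoints. The limit arcs of positive length and the limit maps form a splitting with the required properties.
\end{proof}

\begin{proposition}\label{P:exists}
Every postcritically finite $f\in\mathcal P_d$ has an adapted splitting.
\end{proposition}

\begin{proof}
Given $\epsilon>0$, we join each critical value $v$ to infinity by a path $\Lambda_v$. If $v\in J_f$, we take the closure of a ray landing at $v$. If $v$ is the center of a Fatou component, we take the internal ray of angle $\epsilon$, followed by an external ray landing at its endpoint. By (D1), these paths are pairwise disjoint for all small $\epsilon$.

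For a critical point $c$, let $S_c$ be the component of $f^{-1}(\Lambda_{f(c)})$ containing $c$. It is a star with $\deg_cf$ arms, each ending in an external ray. Near $c$, the map $f$ is injective on each component of $\C\setminus S_c$. The stars are pairwise disjoint, so their sets of external angles span the leaves of a primitive major $m_\epsilon$. Using Lemma~\ref{L:compact}, let $g$ be a limit of the splittings of $m_\epsilon$ along a sequence $\epsilon\to0$. We claim that $g$ is adapted to $f$.

Let $a,b$ be periodic angles whose orbits avoid $E$, with a common period $n$. Let $z_i,z'_i$ be the landing points of the rays of angles $\tau^i(a),\tau^i(b)$, and put $\alpha_i=[z_i,z'_i]$. There are finitely many arcs $\alpha_i$, and each meets the boundary of a Fatou component in at most two points. So we can fix $\epsilon$ in our sequence, so small that:
\begin{enumerate}
\item[(i)] the orbits of $a,b$ avoid the vertices of $m_\epsilon$, and have the same itineraries for $m_\epsilon$ as for $g$;
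\item[(ii)] if $U$ contains a critical point and $\phi_U(e^{2\pi it})$ lies on one of the arcs $\alpha_i$, then $d_Ut\notin(0,\epsilon]$ modulo $1$.
\end{enumerate}
If $c\in J_f$, then $S_c\cap K_f=\{c\}$. If $c\in U$, then $S_c\cap K_f$ consists of the internal rays of $U$ with $d_Ut=\epsilon$ modulo $1$. So by (ii), $\alpha_i$ can meet $S_c$ only at $c$. Also $c\ne z_i,z'_i$, since these points are repelling. By (i), it follows that $a\sim_gb$ if and only if
\begin{equation}\label{E:sector}
\text{$z_i$ and $z'_i$ lie in the same component of $\C\setminus S_c$, for all $i$ and $c$.}
\end{equation}
In particular, $a\sim_fb$ implies $a\sim_gb$.

Conversely, suppose that \eqref{E:sector} holds and $z_0\ne z'_0$, so that $z_i\ne z'_i$ for all $i$. If $\alpha_i$ passes through a critical point $c$, then its two halves lie in the same component of $\C\setminus S_c$. Thus $f$ is locally injective on $\alpha_i$. By (D2) all the $\alpha_i$ lie in one invariant tree, so $f:\alpha_i\to\alpha_{i+1}$ is a homeomorphism. By $(\star)$, the arc $\alpha_0$ passes through the center of a periodic Fatou component $U_0$.

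Put $U_i=f^i(U_0)$ and $d_i=d_{U_i}$. The arc $\alpha_i$ crosses $U_i$ along two internal rays, whose angles $s_i\ne t_i$ we take in $(0,1]$ and order so that $s_{i+1}=d_is_i$ and $t_{i+1}=d_it_i$ modulo $1$. We claim that $s_i$ and $t_i$ lie in a common interval $(l/d_i,(l+1)/d_i]$ with $l\in\mathbb Z$.

This is trivial if $d_i=1$. Otherwise the center of $U_i$ is critical, and by \eqref{E:sector} both angles lie between two consecutive arms of its star. These arms have internal angles $(l+\epsilon)/d_i$ and $(l+1+\epsilon)/d_i$, and (ii) gives the claim.

Consequently $t_{i+1}-s_{i+1}=d_i(t_i-s_i)$ for all $i$. As $d_i\ge2$ infinitely often, the difference $t_i-s_i$ is unbounded, which is absurd. Hence $z_0=z'_0$, that is, $a\sim_fb$.
\end{proof}

\subsection{The limit of adapted splittings}

\begin{proof}[Proof of Theorem \ref{T:polys}]
By Proposition~\ref{P:exists}, choose a splitting $g^k$ adapted to $f_k$. It suffices to show that every subsequence has a further subsequence along which $h(f_k)\to h(f)$. We may thus assume that $g^k$ converges to a splitting $g$, as in Lemma~\ref{L:compact}.

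Let $a,b$ be periodic angles whose orbits avoid $E$. Their rays for $f$ land at repelling points. By (D3), for large $k$ their rays for $f_k$ land at the continuations of these points, which coincide if and only if the points themselves do. Hence, for large $k$,
\[
a\sim_fb\iff a\sim_{f_k}b\iff a\sim_{g^k}b\iff a\sim_gb,
\]
where the last two equivalences use Lemma~\ref{L:compact}(2). So $g$ is adapted to $f$. By Lemma~\ref{L:adapted} and Theorem~\ref{T:split},
\[
h(f_k)=h(g^k)\longrightarrow h(g)=h(f).\qedhere
\]
\end{proof}

\end{document}
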